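\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Property}
\newtheorem{pro}{Proposition}
\newtheorem{co}{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pc}{{\rm P}_{\rm c}}
\newcommand{\mk}{\leftrightarrow}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\done}{\hfill$\blacksquare$}
\allowdisplaybreaks

\begin{document}
\title{Exact Strong Converse Exponents for Degraded Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimal exponent of the correct decoding probability for discrete memoryless degraded broadcast channels. We give a single-letter lower bound that improves Oohama's and is always within a factor of two of the optimum. It is exact on a neighborhood of the capacity region if the first channel has no zero entry and the weaker receiver has positive capacity. For every channel, we also determine the exponent when the weaker receiver's rate is large, and at all rates when the stronger receiver must decode both messages. We do not obtain a formula for all channels and rates. We prove instead that computing the exponent in that generality is at least as hard as computing the capacity region of the general broadcast channel.
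\end{abstract}

\section{The Degraded Broadcast Channel and Its Capacity Region}

Fix finite alphabets $\mathcal X,\mathcal Y,\mathcal Z$. A degraded broadcast channel (DBC) is a memoryless channel of the form
\[
W(y,z|x)=W_1(y|x)W_2(z|y).
\]
We discard any $z$ with $W_2(z|\cdot)\equiv0$. Logarithms are natural, $h$ is the binary entropy function, $|a|^+=\max\{a,0\}$, and $[m]=\{1,\dots,m\}$.

Independent uniform messages $K\in\cK$ and $L\in\cL$ are encoded into $X^n$. Receiver 1 estimates $K$ from $Y^n$, and receiver 2 estimates $L$ from $Z^n$. Let $\Pc$ be the probability that both are right. Since $\Pc$ is linear in each row of a stochastic encoder, deterministic encoders suffice. This model is due to Cover \cite{cov}, and its capacity region is as follows.

\begin{Th}[Bergmans \cite{berg}, Gallager \cite{gal}, Ahlswede and K\"orner \cite{ak}]
The capacity region $\cC$ consists of the pairs $R=(R_1,R_2)\ge0$ with $R_1\le I(X;Y|U)$ and $R_2\le I(U;Z)$ for some law $q_{UX}W$ with finite $U$.
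\end{Th}

A strong converse was given by Ahlswede, G\'acs and K\"orner \cite{agk}. To measure the decay of $\Pc$ outside $\cC$, put
\[
G^{(n)}(R)=\min_{|\cK|\ge e^{nR_1},\ |\cL|\ge e^{nR_2}}\frac1n\log\frac1{\Pc},
\qquad G(R)=\lim_{n\to\infty}G^{(n)}(R),
\]
where the minimum is over codes of length $n$. The limit exists by subadditivity. Deleting the worst values of a message does not decrease $\Pc$. Adding messages that are never decoded shows that $G$ is 1-Lipschitz in each rate. We write $\bar G$ for the exponent when receiver 1 must decode both $K$ and $L$. Clearly $G\le\bar G$.

For $\mu,\lambda>0$ define
\begin{align*}
\Omega^{(\mu,\lambda)}&=\max_{q=q_{UX}W}\log\Ex_q\left[\left(\frac{W_1(Y|X)}{q(Y|U)}\right)^{\lambda\mu}\left(\frac{q(Z|U)}{q(Z)}\right)^{\lambda}\right],\\
F^{(\mu,\lambda)}(R)&=\frac{\lambda(\mu R_1+R_2)-\Omega^{(\mu,\lambda)}}{1+2\lambda+\lambda\mu},
\qquad F=\sup_{\mu,\lambda>0}F^{(\mu,\lambda)}.
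\end{align*}
The maximum over all finite $U$ is attained with $|\mathcal U|\le|\mathcal X|$ \cite[Appendix A]{oo}.

\begin{Th}[Oohama \cite{oo}]
Every DBC satisfies $G\ge F$, and $F>0$ outside $\cC$.
\end{Th}

Oohama extended this method to feedback \cite{oofb} and to degraded message sets \cite{ooabc}. These are lower bounds only. Exact exponents are known for one receiver \cite{ari,dk}, and were recently found for one-helper source coding by Takeuchi and Watanabe \cite{tw} and for Wyner--Ziv coding by Watanabe \cite{wat}. We know of no earlier exact result for the DBC. Our aim is to determine $G$ as far as possible and to explain the difficulty of what remains.

\section{Main Results}

Let $\cQ$ be the set of laws $Q$ of $(U,X,Y,Z)$ with finite $U$ such that $X\mk(U,Y)\mk Z$ and $W(Y,Z|X)>0$ almost surely. Conditional divergences are always averaged over the conditioning variables. For $Q\in\cQ$ put
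\begin{gather*}
I_1=I(X;Y|U),\qquad I_2=I(U;Z),\qquad I_0=I(U,X;Y),\\
D_1=D(Q_{Y|UX}\|W_1),\qquad D_2=D(Q_{Z|UY}\|W_2),\qquad D=D_1+D_2,
\end{gather*}
and define
\begin{align*}
E(R)&=\min_{Q\in\cQ}\big\{D+|R_1-I_1|^++|R_2-I_2|^+\big\},\\
\bar E(R)&=\min_{Q\in\cQ}\big\{D+\max\{|R_1-I_1|^++|R_2-I_2|^+,\ R_1+R_2-I_0\}\big\},\\
\Theta(\alpha,\beta)&=\max_{Q\in\cQ}\{\alpha I_1+\beta I_2-D\}.
\end{align*}
Appendix A shows that $|\mathcal U|\le|\mathcal Y|+|\mathcal Z|+2$ suffices. For $\alpha,\beta\in[0,1)$ and a law $p=p_{UX}$, define the nested norms
\begin{gather*}
\xi_1(u,y)=\Big[\sum_xp(x|u)W_1(y|x)^{\frac1{1-\alpha}}\Big]^{1-\alpha},\qquad
\xi_2(u,z)=\sum_yW_2(z|y)\xi_1(u,y),\\
\xi_3(z)=\Big[\sum_up(u)\xi_2(u,z)^{\frac1{1-\beta}}\Big]^{1-\beta}.
\end{gather*}

\begin{pr}\label{pr:E}
\begin{itemize}
\item[a)] The function $E$ is continuous and convex, vanishes exactly on $\cC$, and satisfies
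\begin{equation}\label{dual}
E(R)=\max_{\alpha,\beta\in[0,1]}\{\alpha R_1+\beta R_2-\Theta(\alpha,\beta)\}.
\end{equation}
If $(\alpha,\beta)$ attains (\ref{dual}), every minimizer of $E(R)$ attains $\Theta(\alpha,\beta)$.
\item[b)] For $\alpha,\beta\in[0,1)$ we have the Arimoto-type formula $\Theta(\alpha,\beta)=\max_p\log\sum_z\xi_3(z)$.
\item[c)] $E\ge F$, with strict inequality whenever $R\notin\cC$ and $R_2>0$.
\end{itemize}
\end{pr}

Appendix B proves this property. Our first theorem needs no hypothesis.

\begin{Th}\label{th:all}
For every DBC and all $R$ and $n$, we have $G^{(n)}(R)\ge E(R)$. Moreover,
\[
E\ \le\ G\ \le\ \bar G\ =\ \bar E\ \le\ 2E .
\]
\end{Th}

To describe where $E$ is exact we use Birkhoff's projective diameter. For a channel $W'$ with no zero entry it is
\[
\Delta(W')=\max_{i,i',j,j'}\log\frac{W'(j|i)W'(j'|i')}{W'(j'|i)W'(j|i')},
\]
and otherwise we put $\Delta(W')=\infty$. Let
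\[
\Delta=\min\{\Delta(W_1),\Delta(W_2)\},\qquad \beta_0=\frac{\log(1+\Delta)}{2\Delta},
\]
with $\beta_0=1/2$ if $\Delta=0$ and $\beta_0=0$ if $\Delta=\infty$. For example, $\beta_0>0.19$ for every $W_2$ if $W_1$ is binary symmetric with crossover probability $0.1$.

\begin{Th}\label{th:exact}
The equality $G(R)=E(R)$ holds in each of the following cases.
\begin{itemize}
\item[a)] The maximum in (\ref{dual}) is attained at some $(\alpha,\beta)$ with $\beta<1$ and $\beta\le\max\{\alpha,\beta_0\}$.
\item[b)] $W_1$ has no zero entry, the channel from $X$ to $Z$ has positive capacity, and $E(R)\le\delta$, where $\delta>0$ depends only on the channel. These rates form a neighborhood of $\cC$.
\item[c)] Any two rows of $W_2$ have intersecting supports, and $R$ is sufficiently close to a given point of $\cC$ with positive second coordinate.
\item[d)] $W_1$ or $W_2$ is deterministic, and $R$ is arbitrary.
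\end{itemize}
\end{Th}

A different formula holds for large $R_2$. For a law $Q$ of $(V,X,Y,Z)$ with finite $V$ and $W(Y,Z|X)>0$ almost surely, put $D_*=-H(Y|V,X,Z)-\Ex\log W(Y,Z|X)$. Define
\[
E_*(R)=\min_Q\big\{D_*+R_2-H(Z)+|R_1-I(V;Y)+I(V;Z)|^+\big\}.
\]
Here $|\mathcal V|\le|\mathcal Y|+|\mathcal Z|$ suffices.

\begin{Th}\label{th:high}
For every DBC and all $R$ and $n$, we have $G^{(n)}(R)\ge E_*(R)$. If $R_2\ge H(Z)$ for some minimizer, in particular if $R_2\ge\log|\mathcal Z|$, then $G(R)=E_*(R)$.
\end{Th}

One would like a single formula valid for all channels and rates. The natural candidate $G=E$ is false, as we show in Appendix D.

\begin{pro}\label{pro:bsc}
Let $W_1,W_2$ be binary symmetric with crossover probabilities $p_1,p_2\in(0,1/2)$. There is an $R_1$ such that $G(R)>E(R)$ for all $R_2\ge\log2$.
\end{pro}

There is a more basic obstacle. Let $T$ be an arbitrary two-receiver broadcast channel whose three alphabets have size at most $d$, where $d\ge2$. Let $\cC(T)$ be its capacity region for private messages. Put $C_T(\mu)=\max_{r\in\cC(T)}(\mu r_1+r_2)$ and $g(x)=h(x)+x\log d$.

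\begin{Th}\label{th:hard}
Given $T$ and $\delta\in(0,1/4]$, one can explicitly construct integers $\nu,m$ and a DBC whose exponent has the following properties for all $r\in[0,\log d]^2$.
\begin{itemize}
\item[a)] If $r\in\cC(T)$, then $G(r_1,r_2+\log m)\le\log\nu$.
\item[b)] If $G(r_1,r_2+\log m)<\log\nu+\delta$, then $\mu r_1+r_2\le C_T(\mu)+8\delta+3g(\sqrt\delta)$ for all $\mu\in[0,1]$.
\end{itemize}
\end{Th}

\begin{co}\label{co:hard}
Suppose that an algorithm computes $G$ to any prescribed accuracy for all rational DBCs and rates. Then an algorithm computes $C_T(\mu)$ to any prescribed accuracy for all rational $T$ and $\mu\ge0$.
\end{co}

Any formula for $G$ of the same kind as $E$, $\bar E$ or $E_*$ would give such an algorithm. To our knowledge none is known for $C_T$, and Marton's inner bound was recently shown to be suboptimal \cite{hll}.

Our converses use the change of measure developed by Tyagi and Watanabe \cite{tyw}, with the auxiliary variable of \cite{oo} in Lemma \ref{lm:conv}. As in \cite{tw,wat}, we retain the conditional mutual informations contained in the divergence. Theorem \ref{th:high} is a channel coding counterpart of \cite{wat}, with the rate expression of Gelfand and Pinsker \cite{gp}. The direct parts use a test channel, as in \cite{dk}. The main new ingredients are Proposition \ref{pro:core} below and the construction behind Theorem \ref{th:hard}.

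\section{Proofs of the Results}

We will use the relations
\begin{equation}\label{basic}
I_0=I_1+I(U;Y),\qquad I_2\le I(U;Y)+I(U;Z|Y)\le I(U;Y)+D_2 .
\end{equation}
Given a code, let $P$ be the law of all its variables and let $Q$ be $P$ conditioned on correct decoding. Then $\log(1/\Pc)=D(Q\|P)$. Under $Q$, the message $K$ is a function of $Y^n$ and $L$ is a function of $Z^n$. In the converse proofs all entropies refer to $Q$, and $J$ is an independent uniform index in $[n]$.

\begin{lm}\label{lm:conv}
We have $G^{(n)}\ge E$ and $\bar G\ge\bar E$.
\end{lm}

{\it Proof:} Put $U_t=(L,Y^{t-1},Z^{t-1})$, $U=(J,U_J)$ and $(X,Y,Z)=(X_J,Y_J,Z_J)$. Then $X$ is a function of $(K,U)$. Let $a=I(K;Y|U,X)$ and $b=I(K;Z|U,Y)$. By the chain rule,
\begin{align}
\log\frac1{\Pc}&=\log(|\cK||\cL|)-H(K,L)+nD(Q_{YZ|KU}\|W)\nonumber\\
&=[\log|\cK|-H(K|L)]+[\log|\cL|-H(L)]+n(D_1+D_2+a+b).\label{chain}
\end{align}
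Both brackets are nonnegative. Furthermore,
\begin{align*}
H(K|L)&=I(K;Y^n,Z^n|L)=nI(K;Y,Z|U)=n(I_1+a+b),\\
H(L)&=I(L;Z^n)\le\sum_t[H(Z_t)-H(Z_t|U_t)]\le nI_2 .
\end{align*}
Hence
\begin{align}
\frac1n\log\frac1{\Pc}&\ge D+a+b+|R_1-I_1-a-b|^++|R_2-I_2|^+\nonumber\\
&\ge D+|R_1-I_1|^++|R_2-I_2|^+.\label{c1}
\end{align}
If receiver 1 also decodes $L$, then $H(K,L)=I(K,L;Y^n)\le nI(K,U;Y)=n(I_0+a)$. In that case (\ref{chain}) also gives
\begin{equation}\label{c2}
\frac1n\log\frac1{\Pc}\ge D+R_1+R_2-I_0 .
\end{equation}
The bounds (\ref{c1}) and (\ref{c2}) depend only on $Q_{UXY}$ and $Q_{UYZ}$. We may therefore evaluate them at $Q_{UXY}Q_{Z|UY}\in\cQ$. \done

\begin{lm}\label{lm:ach}
Let $\tilde X$ be $(U,X)$ or $(U,V,X)$. Let $Q$ be a law of $(\tilde X,Y,Z)$ with $\tilde D=D(Q_{YZ|\tilde X}\|W)<\infty$, and let $0\le R_i'\le R_i$. Assume one of the following:
\begin{itemize}
\item[(S)] $\tilde X=(U,X)$, $R_1'\le I(X;Y|U)$, $R_2'\le I(U;Z)$ and $R_1'+R_2'\le I(U,X;Y)$;
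\item[(M)] $\tilde X=(U,V,X)$, $R_1'\le I(V;Y)-I(V;U)$ and $R_2'\le I(U;Z)$.
\end{itemize}
Then $G(R)\le\tilde D+(R_1-R_1')+(R_2-R_2')$. Under (S) the same bound holds for $\bar G$.
\end{lm}

{\it Proof:} View $Q_{YZ|\tilde X}$ as a test broadcast channel with inputs in the support of $Q_{\tilde X}$. Under (S), superposition coding achieves $R'$ on this channel, with receiver 1 decoding both messages \cite{km}. Under (M), Marton's scheme achieves $R'$ \cite{mar}. See \cite[Ch.~8]{egk} for both theorems. We obtain codes with message sets of sizes $e^{nR_i'-o(n)}\le e^{nR_i}$ and vanishing error probability. In both random coding proofs the transmitted word is typical with probability tending to one. After replacing the atypical codewords, we may assume that the types of all codewords tend uniformly to $Q_{\tilde X}$.

Send the $X$-components of these codewords over $W$, and enlarge the message sets to size $\lceil e^{nR_i}\rceil$. Let $P$ be the resulting law of $(K,L,Y^n,Z^n)$, and let $\tilde P$ be its law for the original code on the test channel. Then
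\[
D(\tilde P\|P)=n(\tilde D+R_1-R_1'+R_2-R_2')+o(n).
\]
Data processing for the event of correct decoding gives $(1-o(1))\log(1/\Pc)\le D(\tilde P\|P)+\log2$. \done

{\it Proof of Theorem \ref{th:all}:} Let $Q$ attain $\bar E(R)$. Choose $0\le R_i'\le\min\{R_i,I_i\}$ with
\[
R_1'+R_2'=\min\big\{I_0,\ \min\{R_1,I_1\}+\min\{R_2,I_2\}\big\}.
\]
Then (S) holds with $\tilde D=D$, and Lemma \ref{lm:ach} gives $\bar G\le\bar E$. Lemma \ref{lm:conv} supplies the lower bounds. Finally, (\ref{basic}) gives $R_1+R_2-I_0\le(R_1-I_1)+(R_2-I_2)+D_2$. Evaluating at a minimizer of $E$ yields $\bar E\le E+D_2\le2E$. \done

By (\ref{basic}) and Theorem \ref{th:all}, we also have the criterion
\begin{equation}\label{crit}
I_2\le I(U;Y)\ \text{ for some minimizer of }E(R)\quad\Longrightarrow\quad G(R)=E(R).
\end{equation}
The condition is not automatic, because a law in $\cQ$ need not satisfy $U\mk Y\mk Z$. To verify it we describe the optimizers. For $\alpha,\beta\in[0,1)$ and $p=p_{UX}$, put $r(u,z)=(\xi_2(u,z)/\xi_3(z))^{1/(1-\beta)}$. Define $Q^p\in\cQ$ by
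\begin{gather*}
Q^p(z)\propto\xi_3(z),\qquad Q^p(u|z)=p(u)r(u,z),\qquad Q^p(y|u,z)=\frac{W_2(z|y)\xi_1(u,y)}{\xi_2(u,z)},\\
Q^p(x|u,y,z)=p(x|u)\left(\frac{W_1(y|x)}{\xi_1(u,y)}\right)^{1/(1-\alpha)}.
\end{gather*}
Multiplying the first three factors gives
\begin{equation}\label{tilt}
Q^p(u,y,z)\propto p(u)\,\xi_1(u,y)\,W_2(z|y)\,r(u,z)^\beta .
\end{equation}

\begin{lm}\label{lm:opt}
If $\alpha,\beta\in[0,1)$ and $Q$ attains $\Theta(\alpha,\beta)$, then $Q=Q^p$ with $p=Q_{UX}$.
\end{lm}

\begin{pro}\label{pro:core}
Let $\alpha\in[0,1]$, $\beta\in[0,1)$ and $\beta\le\max\{\alpha,\beta_0\}$. Every $Q$ attaining $\Theta(\alpha,\beta)$ satisfies $I_2\le I(U;Y)$.
\end{pro}

These two statements are proved in Appendices B and C, respectively.

{\it Proof of Theorem \ref{th:exact}:} Part a) follows from Property \ref{pr:E} a), Proposition \ref{pro:core} and (\ref{crit}).

For b), note that $0<\beta_0\le1/2$. By a), it suffices to show that the maximizers in (\ref{dual}) have $\beta\le\beta_0$ when $E(R)$ is small. Suppose not. The set $\{E\le1\}$ is compact, so passing to a limit gives $R\in\cC$ and $(\alpha,\beta)$ with $\beta\ge\beta_0$ and $\Theta(\alpha,\beta)=\alpha R_1+\beta R_2$. Since $\Theta$ is convex and $\Theta(0,0)=0$, halving $(\alpha,\beta)$ gives a pair with
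\[
\alpha<1,\qquad 0<\beta<1,\qquad \Theta(\alpha,\beta)\le\alpha R_1+\beta R_2.
\]
Take $Q=p_{UX}W$ with $R_i\le I_i$. It attains $\Theta(\alpha,\beta)$, so $Q=Q^p$ by Lemma \ref{lm:opt}.

If $\alpha>0$, comparing the two expressions for $Q(x|u,y)$ shows that $W_1(\cdot|x)$ is the same for all $x$ in the support of $p(\cdot|u)$. Here we used $W_1>0$. Thus for every $\alpha$ we have $\alpha I_1=0$ and $\xi_1(u,y)=Q(y|u)>0$. Now (\ref{tilt}) forces $r$ to be constant, so $I_2=0$ and $\Theta(\alpha,\beta)=0$. But the choice $U=X$ shows that $\Theta(\alpha,\beta)$ is at least $\beta$ times the capacity from $X$ to $Z$, a contradiction.

For c), suppose that (\ref{crit}) fails to apply along a sequence of rates tending to the given point. A limit of minimizers then has $D=0$, $I_2>0$ and $I_2\ge I(U;Y)$. Hence both $U\mk Y\mk Z$ and $U\mk Z\mk Y$ hold, so $Q(u|y)=Q(u|z)$ whenever $Q(y)W_2(z|y)>0$. The support condition makes $U$ independent of $Y$, contradicting $I_2>0$.

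For d), if $W_2$ is deterministic then $D_2=0$ on $\cQ$, and (\ref{basic}) and (\ref{crit}) apply. If $W_1$ is deterministic, take a minimizer of $E$ and let $V=Y$, which is a function of $X$. Then $I(V;Y)-I(V;U)=H(Y|U)=I_1$. Apply Lemma \ref{lm:ach} under (M) with $R_i'=\min\{R_i,I_i\}$. \done

{\it Proof of Theorem \ref{th:high}:} For the converse, put $V=(J,K,Y^{J-1},Z_{J+1}^n)$ and $(X,Y,Z)=(X_J,Y_J,Z_J)$. Let $\sigma=H(Z)-H(Z^n)/n\ge0$. Under $Q$ the word $X^n$ is a function of $(K,Z^n)$, so $H(Y^n|K,Z^n)\le nH(Y|V,X,Z)$. Also,
\begin{align*}
H(K|Z^n)&=I(K;Y^n)-I(K;Z^n)\\
&\stackrel{\rm(a)}=H(Y^n)-H(Z^n)-n[H(Y|V)-H(Z|V)]\\
&\le n[I(V;Y)-I(V;Z)+\sigma].
\end{align*}
Step (a) is the Csisz\'ar sum identity \cite[Ch.~2]{egk}. Consequently,
\begin{align*}
\log\frac1{\Pc}&=[\log|\cL|-H(Z^n)]+[\log|\cK|-H(K|Z^n)]-H(Y^n|K,Z^n)-n\Ex\log W(Y,Z|X)\\
&\ge n\big[R_2-H(Z)+\sigma+|R_1-I(V;Y)+I(V;Z)-\sigma|^++D_*\big]\ \ge\ nE_*(R).
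\end{align*}

For the direct part, note that a minimizer has $I(V;Y)\ge I(V;Z)$, since otherwise a constant $V$ would be strictly better. Apply Lemma \ref{lm:ach} under (M) with
\[
U=Z,\qquad R_1'=\min\{R_1,I(V;Y)-I(V;Z)\},\qquad R_2'=H(Z).
\]
Then $\tilde D=D_*$, and the lemma gives $G\le E_*$. \done

Appendix E contains the construction for Theorem \ref{th:hard} and its proof.

{\it Proof of Corollary \ref{co:hard}:} By exchanging the receivers we may assume $\mu\le1$. Compute $G(r_1,r_2+\log m)$ to accuracy $\delta/4$ at the points of $(\delta\mathbb Z)^2\cap[0,\log d]^2$. The Lipschitz property allows rational approximation of the rates. Accept $r$ if the estimate is at most $\log\nu+\delta/2$. All grid points in $\cC(T)$ are accepted, and every accepted point satisfies the hypothesis of Theorem \ref{th:hard} b). The largest accepted value of $\mu r_1+r_2$ thus lies between $C_T(\mu)-2\delta$ and $C_T(\mu)+8\delta+3g(\sqrt\delta)$. Taking $\delta$ small gives the prescribed accuracy. \done

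\section{Concluding Remarks}

We have determined $G$ within a factor of two in general, and exactly in the ranges of Theorems \ref{th:exact} and \ref{th:high}. The proof of Lemma \ref{lm:conv} uses only that $X_t$ is a function of $(K,U_t)$. It therefore remains valid with feedback from both receivers, as studied in \cite{oofb}. Feedback thus does not change $\bar G$, nor does it change $G$ in the cases of Theorem \ref{th:exact}. A formula for $G$ at the remaining rates is open. Theorem \ref{th:hard} does not rule one out, but shows that it would also solve the computation problem for the general broadcast capacity region.

\appendix

\subsection{Cardinality Bounds}

Given $U=u$, the law of $(X,Y,Z)$ ranges over the Markov chains $X\mk Y\mk Z$ supported where $W>0$. This set is compact and connected. Apply the support lemma \cite[Appendix C]{egk} to preserve $Q_Y$, $Q_Z$, $D$, $I_1$, $H(Z|U)$ and $H(Y|U,X)$. These are averages of $|\mathcal Y|+|\mathcal Z|+2$ continuous functions, and they determine $I_0$ and $I_2$. For $E_*$, preserve $Q_Y$, $Q_Z$, $D_*$ and $H(Y|V)-H(Z|V)$, which requires $|\mathcal Y|+|\mathcal Z|$ functions. In particular all the extrema are attained.

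\subsection{Proofs of Property \ref{pr:E} and Lemma \ref{lm:opt}}

{\it Part a):} Mixing two laws and including the label in $U$ averages $D$ and $I_1$, and gives at least the average of $I_2$. Hence the set of triples $(D,i_1,i_2)$ with $0\le i_j\le I_j$ is convex and compact. Write $|x|^+=\max_{\alpha\in[0,1]}\alpha x$. The minimax theorem gives (\ref{dual}), which implies continuity and convexity. For a minimizer $Q$ and a maximizer $(\alpha,\beta)$,
\[
E(R)\ge D+\alpha(R_1-I_1)+\beta(R_2-I_2)\ge\alpha R_1+\beta R_2-\Theta(\alpha,\beta)=E(R),
\]
so $Q$ attains $\Theta(\alpha,\beta)$. Since $D=0$ means $Q=Q_{UX}W$, the zero set of $E$ is $\cC$.

{\it Part b) and Lemma \ref{lm:opt}:} We have $-D=H(Y|U,X)+H(Z|U,Y)+\Ex\log W$. Therefore
\[
\alpha I_1+\beta I_2-D=H(Z)-(1-\beta)I_2+H(Y|U,Z)-(1-\alpha)I_1+\Ex\log W.
\]
Substituting the definition of $Q^p$ shows that this equals
\begin{multline*}
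\log\sum_z\xi_3(z)+(1-\beta)D(Q_U\|p_U)+(1-\alpha)D(Q_{X|U}\|p_{X|U})-D(Q_Z\|Q^p_Z)\\
-(1-\beta)D(Q_{U|Z}\|Q^p_{U|Z})-D(Q_{Y|UZ}\|Q^p_{Y|UZ})-(1-\alpha)D(Q_{X|UY}\|Q^p_{X|UY})
\end{multline*}
whenever $Q=Q^p$ or $p=Q_{UX}$, in which cases all terms are finite. The choice $Q=Q^p$ gives $\Theta\ge\log\sum_z\xi_3(z)$ for every $p$. The choice $p=Q_{UX}$ bounds the value of $Q$ above by $\log\sum_z\xi_3(z)$, with equality only if $Q=Q^p$. Both claims follow.

{\it Part c):} We first show that every $Q\in\cQ$ and $\alpha\in[0,1]$ satisfy
\begin{equation}\label{p2p}
\alpha I_0-D_1\le\Theta(\alpha,0).
\end{equation}
Indeed, the law $Q_{XY}W_2$ with constant $U$ has value $\alpha(I_0-c)-(D_1-c)$, where $c=I(U;Y|X)\ge0$. Together, (\ref{basic}) and (\ref{p2p}) give $\Theta(\alpha,\alpha)\le\Theta(\alpha,0)$. Since $\Theta$ is nondecreasing in $\beta$, (\ref{dual}) now yields $E(R)\ge E(R_1+R_2,0)$. The function $E(\cdot,0)$ is convex and vanishes at $0$. It follows that
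\begin{equation}\label{strict}
E(R)>E(R_1,0)\qquad\text{if $R\notin\cC$ and $R_2>0$.}
\end{equation}

Next let $Q$ attain $E(R)$ and put $q=Q_{UX}W$, so that $D(Q\|q)=D$. We have
\[
\Ex_Q\log\frac{W_1(Y|X)}{q(Y|U)}\ge I_1-D_1\ge I_1-D,\qquad
\Ex_Q\log\frac{q(Z|U)}{q(Z)}\ge I_2-D(Q_{Z|U}\|q_{Z|U})\ge I_2-D.
\]
The Gibbs inequality $\log\Ex_qe^f\ge\Ex_Qf-D(Q\|q)$ gives
\[
\Omega^{(\mu,\lambda)}\ge\lambda(\mu I_1+I_2)-(1+\lambda+\lambda\mu)D.
\]
With $\gamma=\lambda/(1+2\lambda+\lambda\mu)$, we obtain $F^{(\mu,\lambda)}(R)\le(1-\gamma)E(R)$. Hence $F\le E$. Also,
\[
F^{(\mu,\lambda)}(R)=F^{(\mu,\lambda)}(R_1,0)+\gamma R_2\le E(R_1,0)+\gamma R_2.
\]
Under (\ref{strict}), the smaller of these two upper bounds stays below $E(R)$ uniformly in $\gamma$. \done

\subsection{Proof of Proposition \ref{pro:core}}

Suppose first that $\beta\le\alpha$. By (\ref{p2p}), $\alpha I_1+\beta I_2-D=\Theta(\alpha,\beta)\ge\alpha I_0-D_1$. Using (\ref{basic}), we get
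\[
\beta I_2-D_2\ge\alpha I(U;Y)\ge\beta(I_2-D_2).
\]
As $\beta<1$, this forces $D_2=0$, and (\ref{basic}) gives the claim.

Now suppose that $\alpha<\beta\le\beta_0$. Then $\Delta<\infty$ and $\beta\le1/2$. By Lemma \ref{lm:opt}, $Q=Q^p$. We consider only symbols $u$ of positive probability. For these $\xi_2>0$, and
\begin{equation}\label{cross}
\xi_2(u,z)\xi_2(u',z')\le e^\Delta\xi_2(u,z')\xi_2(u',z).
\end{equation}
If $\Delta=\Delta(W_2)$, this follows by expanding the left side and applying the definition of $\Delta$ to each term. If $\Delta=\Delta(W_1)$, the same expansion applied to $\xi_1^{1/(1-\alpha)}$ gives $\xi_1(u,y)\xi_1(u',y')\le e^\Delta\xi_1(u,y')\xi_1(u',y)$. Summing against $W_2(z|y)W_2(z'|y')$ gives (\ref{cross}).

Taking the $L^{1/(1-\beta)}(p)$ norm in $u'$ yields $\xi_2(u,z)\xi_3(z')\le e^\Delta\xi_2(u,z')\xi_3(z)$. Hence the values of $z\mapsto\log Q(u|z)$ lie in an interval of length $\Delta/(1-\beta)\le\varrho:=2\Delta$.

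Fix $(u,y)$ of positive probability and put
\[
\psi(s)=\log\sum_zW_2(z|y)Q(u|z)^s.
\]
Then $\psi(0)=0$, and (\ref{tilt}) gives $\psi'(\beta)=\Ex[\log Q(u|Z)\mid U=u,Y=y]$. We claim that $\psi'(\beta)\le\psi(1)$. This is clear if $\varrho=0$.

If $\varrho>0$, note that $\psi''$ and $\psi'''$ are the second and third central moments of a variable with range at most $\varrho$. Thus $|\psi'''|\le\varrho\psi''$, so $e^{\varrho s}\psi''(s)$ is nondecreasing. Comparing with its value at $\beta$ in each integral below, we obtain
\begin{align*}
\psi(1)-\psi'(\beta)&=\int_\beta^1(1-s)\psi''(s)\,ds-\int_0^\beta s\psi''(s)\,ds\\
&\ge\frac{\psi''(\beta)}{\varrho^2}\big[\varrho-e^{\beta\varrho}(1-e^{-\varrho})\big].
\end{align*}
The bracket is nonnegative, because $\beta\le\beta_0$ gives $e^{\beta\varrho}\le1+\varrho/2\le\varrho/(1-e^{-\varrho})$. This proves the claim.

Finally, $\tilde Q(u|y)=\sum_zW_2(z|y)Q(u|z)$ is a conditional probability distribution. Averaging the claim over $(u,y)$ gives
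\[
-H(U|Z)\le\Ex\log\tilde Q(U|Y)\le-H(U|Y),
\]
that is, $I_2\le I(U;Y)$. \done

\subsection{Proof of Proposition \ref{pro:bsc}}

Let $\kappa_i=(1-p_i)/p_i>1$. Choose $\alpha\in(0,1)$ so close to $1$ that $\kappa_2^{1/\alpha}<\kappa_1^s$, where $s=1/(1-\alpha)$. For a law of $(V,X,Y,Z)$ define
\begin{align*}
\Phi&=H(Y,Z)-(1-\alpha)I(X;Y|Z)+\Ex\log W,\\
\Psi&=\alpha[I(V;Y)-I(V;Z)]+H(Z)-D_* .
\end{align*}
With $U=Z$ we have $\Phi=\alpha I_1+I_2-D$. The chain rule gives
\begin{equation}\label{gap}
\Phi-\Psi=\alpha I(X;Y|V,Z)+\alpha I(V;Z|Y)+(1-\alpha)I(V;Y|X,Z).
\end{equation}

We first find the maximizer of $\Phi$. Given $p(x|z)$, define $\xi_1(z,y)$ as before. Let $\hat Q(y,z)\propto W_2(z|y)\xi_1(z,y)$ and $\hat Q(x|y,z)=p(x|z)(W_1(y|x)/\xi_1(z,y))^s$. Then
\[
\Phi=\log\sum_{y,z}W_2(z|y)\xi_1(z,y)+(1-\alpha)D(Q_{X|Z}\|p)-D(Q_{YZ}\|\hat Q_{YZ})-(1-\alpha)D(Q_{X|YZ}\|\hat Q_{X|YZ}).
\]
As in Appendix B, a maximizer equals $\hat Q$ for some $p$ that maximizes the sum.

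For each $z$, the quantity $\xi_1(z,0)^s+\xi_1(z,1)^s$ does not depend on $p$, and $\xi_1(z,0)^s/\xi_1(z,1)^s$ ranges over $[\kappa_1^{-s},\kappa_1^s]$. By H\"older's inequality the unique best ratio is the interior value $\kappa_2^{(-1)^z/\alpha}$. So the maximizer has full support, and
\begin{equation}\label{sets}
\left\{\frac{Q(x|Y=1,z)}{Q(x|Y=0,z)}:x\in\{0,1\}\right\}=\big\{\kappa_1^{\pm s}\kappa_2^{(-1)^z/\alpha}\big\}.
\end{equation}

Suppose that some law has $\Psi=\max\Phi$. Then it maximizes $\Phi$, and the three terms in (\ref{gap}) vanish. For $(v,x,z)$ of positive probability we get $Q(y|v,z)=Q(y|x,z)$ and $Q(v|y,z)=Q(v|y)$. Hence
\[
\frac{Q(v|Y=1)}{Q(v|Y=0)}=\frac{Q(x|Y=1,z)}{Q(x|Y=0,z)}.
\]
Since $V\mk Y\mk Z$, every $v$ occurs with both values of $z$. The sets (\ref{sets}) for $z=0$ and $z=1$ must then coincide, which is false. Thus $\Psi<\max\Phi$ for every law.

Let $R_1$ be the value of $I(X;Y|Z)$ at the maximizer of $\Phi$, and let $R_2\ge\log2$. The choice $U=Z$ gives $E(R)\le\alpha R_1+R_2-\max\Phi$. Evaluating $\Psi$ at a minimizer of $E_*$ gives $G(R)=E_*(R)\ge\alpha R_1+R_2-\Psi>E(R)$. \done

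\subsection{Proof of Theorem \ref{th:hard}}

We need the density-restoring partition of G\"o\"os, Pitassi and Watson \cite{gpw}. We prove the form that we use.

\begin{lm}\label{lm:dense}
Let $M^n$ be a random element of $[m]^n$ and let $\tau>1$. There is a set $\cI\subseteq[n]$, determined by $M^n$, with the following properties. Given $\Gamma=(\cI,M_\cI)$, for every $\cT\subseteq\cI^c$ each value of $M_\cT$ has probability at most $(\tau/m)^{|\cT|}$. Moreover,
\[
\Ex|\cI|\log\tau\le1+n\log m-H(M^n).
\]
\end{lm}

{\it Proof:} We remove sequences in stages. At stage $i$, let $w_i>0$ be the remaining probability. Choose a maximal set $\cI_i$, possibly empty, for which some value of $M_{\cI_i}$ has conditional probability at least $(\tau/m)^{|\cI_i|}$ among the remaining sequences. Assign $\cI_i$ to the remaining sequences with this value, and remove them. Different stages give different values of $\Gamma$, and maximality gives the first property.

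Stage $i$ removes probability $w_i-w_{i+1}\ge w_i(\tau/m)^{|\cI_i|}$. Also, $\sum_i(w_i-w_{i+1})\log(1/w_i)\le\int_0^1\log(1/x)\,dx=1$. Hence $H(\Gamma)\le1+\Ex|\cI|\log(m/\tau)$. Adding $H(M^n|\Gamma)\le(n-\Ex|\cI|)\log m$ completes the proof. \done

{\it The channel:} Let $T$ have input $S$ and outputs $A$ and $B\in\mathcal B$ at receivers 1 and 2. Put
\[
\tau=d^{6/\delta},\qquad N=\lceil\tau/\delta\rceil,\qquad\nu=N|\mathcal B|.
\]
Choose $m$ so large that $\phi_0=4\log\nu/\log m$ satisfies $\phi_0\le1/2$ and $h(\phi_0)+\phi_0\log\nu\le\delta$. Identify $\mathcal B\times[N]$ with $\mathbb Z_\nu$.

The input of the DBC is $X=(S,M)$ with $M\in[m]$. The channel $W_1$ draws $(A,B)$ from $T(\cdot|S)$, a uniform $B'\in[N]$, and a uniform table $\Xi\in[m]^{\mathbb Z_\nu}$. It overwrites the entry of $\Xi$ at position $\Pi=(B,B')$ with $M$, obtaining a table $C$, and outputs $Y=(A,C)$. The channel $W_2$ picks a uniform position $\hat\Pi$ and outputs $Z=(\hat\Pi,C(\hat\Pi))$. The offset $O=\hat\Pi-\Pi$ is uniform and independent of $(X,A,B,B',\Xi)$.

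{\it Part a):} Use a reliable code for $T$, and let $M^n$ be a further part of receiver 2's message. The event $O^n=0$ has probability $\nu^{-n}$ and is independent of the use of $T$. On this event receiver 2 observes $(B^n,M^n)$. Thus $\Pc\ge\nu^{-n}(1-o(1))$, and a) follows from the continuity of $G$.

{\it Part b):} Take a code with $\log(1/\Pc)\le n(\log\nu+\delta)$, $|\cK|=\lceil e^{nr_1}\rceil\le d^n$ and $|\cL|\ge m^ne^{nr_2}$. Let $Q$ be the law of all variables, including the hidden ones, conditioned on correct decoding. Entropies refer to $Q$. Let $P_0$ be the law of $(K,L,A^n,B^n,B'^n,\Xi^n)$ when $(K,L)\sim Q_{KL}$ and the remaining variables are generated by the true channel. Let $D_0$ be the divergence of the corresponding marginal of $Q$ from $P_0$, and put $\theta=\log(|\cK||\cL|)-H(K,L)$. The chain rule gives $\log(1/\Pc)\ge\theta+D_0+n\log\nu-H(O^n)$, so
\begin{equation}\label{h1}
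\theta+D_0\le n\delta+H(O^n).
\end{equation}

{\it Step 1: almost all offsets vanish.} Put $M^\circ=(M_t:O_t=0)$ and $\phi=\frac1n\sum_tQ(O_t\ne0)$. Under $Q$, the message $L$ is a function of $(B^n,B'^n,\Xi^n,O^n,M^\circ)$. Any function $\Gamma$ of $(K,L)$ satisfies $I(L;B'^n,\Xi^n|B^n,\Gamma)\le I(K,L,B^n;B'^n,\Xi^n)\le D_0$. Therefore
\begin{equation}\label{h2}
H(L|B^n,\Gamma)\le D_0+H(O^n)+H(M^\circ|O^n,\Gamma).
\end{equation}
Taking $\Gamma$ constant and using $H(L)\ge n\log m-\theta$, we obtain
\begin{equation}\label{h3}
n\log m\le n\log|\mathcal B|+\theta+D_0+H(O^n)+\min\{n(1-\phi)\log m,\ H(M^n)\}.
\end{equation}
By (\ref{h1}) and $H(O^n)\le n\log\nu$, this gives $\phi\log m\le\log|\mathcal B|+\delta+2\log\nu\le4\log\nu$. So $\phi\le\phi_0$, and Fano's inequality and (\ref{h1}) yield
\begin{equation}\label{h4}
H(O^n)\le n\delta,\qquad\theta+D_0\le2n\delta .
\end{equation}
Substituting in (\ref{h3}) gives $H(M^n)\ge n(\log m-\log d-3\delta)$. Hence $H(M^n|K,S^n)\ge n(\log m-3\log d-3\delta)$.

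{\it Step 2: the tables tell receiver 1 little.} Apply Lemma \ref{lm:dense} conditionally on each value of $(K,S^n)$. The resulting $\Gamma=(\cI,M_\cI)$ is a function of $(K,L)$, and
\[
\Ex|\cI|\log\tau\le1+3n\log d+3n\delta\le6n\log d.
\]
Thus $\Ex|\cI|\le n\delta$ and $H(\cI)\le nh(\delta)$.

Put $\Lambda=(K,S^n,\Gamma,A^n,B^n)$. Under $P_0$, the outputs $(A^n,B^n)$ depend on $(K,L)$ only through $S^n$. So the law $\pi$ of $M_{\cI^c}$ given $\Lambda$ obeys the bound of Lemma \ref{lm:dense}. Let $\omega_\Gamma$ be the following product law on tables. For $t\notin\cI$ the table is uniform. For $t\in\cI$ it is a uniform table with $M_t$ written at a uniform position of $\mathbb Z_\nu$.

Consider the density of $P_0(\cdot|\Lambda)$ with respect to $\omega_\Gamma$. Each $t\in\cI$ contributes a factor at most $|\mathcal B|\le d$. The other $n'=n-|\cI|$ tables contribute the factor
\[
\rho(c)=m^{n'}\,\Ex\,\pi\big((c_t(\Pi_t))_{t\notin\cI}\big),
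\]
where the positions $\Pi_t$ are independent and uniform on $\{B_t\}\times[N]$. Take two independent copies of these positions, and let $\cT$ be the set of times at which they agree. The second moment of $\rho$ under the uniform law is
\[
\Ex\Big[m^{|\cT|}\sum_v\pi_\cT(v)^2\Big]\le\Ex\,\tau^{|\cT|}\le(1+\tau/N)^n\le e^{n\delta},
\]
where $\pi_\cT$ is the marginal of $\pi$ on $\cT$. Consequently $\sum_cP_0(c|\Lambda)^2/\omega_\Gamma(c)\le d^{|\cI|}e^{n\delta}$. It follows that
\begin{align}
H(K|A^n,\Gamma)&\stackrel{\rm(a)}=I(K;C^n|A^n,\Gamma)\le D(Q_{C^n|\Lambda}\|\omega_\Gamma)\nonumber\\
&\stackrel{\rm(b)}\le2D(Q_{C^n|\Lambda}\|P_{0,C^n|\Lambda})+\Ex|\cI|\log d+n\delta\nonumber\\
&\stackrel{\rm(c)}\le2D_0+n\delta\log d+n\delta.\label{h5}
\end{align}
Step (a) holds because $K$ is a function of $(A^n,C^n)$ under $Q$. Step (b) uses $D(Q'\|\omega)\le2D(Q'\|P')+\log\sum P'^2/\omega$, which is the Gibbs inequality applied to $\log(P'/\omega)$. Step (c) is data processing.

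{\it Step 3: comparison with $T$.} Marton's transportation inequality \cite{mar86} states that a law at divergence $\eta$ from a product law on $n$ coordinates can be coupled to it with expected Hamming distance at most $\sqrt{n\eta/2}$. Apply it for each value of $(K,L)$. By (\ref{h4}) and concavity, we can couple $(A^n,B^n)$ to true outputs $(\tilde A^n,\tilde B^n)$ of $T$ with input $S^n$, at expected distance at most $n\sqrt\delta$. By Fano's inequality, $H(A^n|\tilde A^n)$ and $H(B^n|\tilde B^n)$ are at most $ng(\sqrt\delta)$.

Apply Marton's inner bound \cite{mar} to $T^n$ with auxiliaries $K$ and $L$, conditionally on each value of $\Gamma$. It gives
\begin{equation}\label{h6}
\mu[I(K;\tilde A^n|\Gamma)-I(K;L|\Gamma)]+I(L;\tilde B^n|\Gamma)\le nC_T(\mu).
\end{equation}
For values of $\Gamma$ at which the bracket is negative, the single-user bound for receiver 2 suffices. We conclude that
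\begin{align*}
n(\mu r_1+r_2+\log m)&\le\theta+\mu H(K|L)+H(L)\\
&\stackrel{\rm(a)}\le\theta+H(\Gamma)+\mu H(K|L,\Gamma)+H(L|\Gamma)\\
&\stackrel{\rm(b)}\le\theta+nC_T(\mu)+2ng(\sqrt\delta)+H(K|A^n,\Gamma)+H(\Gamma)+H(L|B^n,\Gamma)\\
&\stackrel{\rm(c)}\le\theta+3D_0+nC_T(\mu)+2ng(\sqrt\delta)+ng(\delta)+2n\delta+n\log m .
\end{align*}
Step (a) uses $\mu I(K;\Gamma|L)+I(L;\Gamma)\le H(\Gamma)$, which holds since $\mu\le1$. Step (b) uses (\ref{h6}) and the coupling. Step (c) uses (\ref{h2}), (\ref{h4}), (\ref{h5}) and
\[
H(\Gamma)+H(M^n|\Gamma)=H(\cI,M^n)\le nh(\delta)+n\log m.
\]
Since $\theta+3D_0\le6n\delta$ and $g(\delta)\le g(\sqrt\delta)$, part b) follows. \done

\end{document}
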